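\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\de}{\Delta}
\newcommand{\cst}{C$^*$}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fh}{\mathfrak{h}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
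\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Failure of Baum--Connes assembly\\[1ex] for amenable locally compact quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We construct an amenable and co-amenable Kac algebra whose Baum--Connes assembly map is zero, although its source and target are rationally non-zero. This holds for every notion of proper action under which irreducible covariant representations are square integrable. For a class of bicrossed products, we prove that assembly is either bijective or zero, and we decide which by a condition on Lie algebras. We also show that a closed quantum subgroup need not act properly by translation, settling a question of Vaes.
\end{abstract}

\section{Introduction}

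The Baum--Connes conjecture \cite{BCH} predicts that the $K$-theory of the reduced \cst-algebra of a locally compact (l.c.) group is assembled from proper actions. Meyer and Nest \cite{MN1} expressed it in terms of induction and restriction. Vaes \cite{V2} developed induction and imprimitivity for l.c.\ quantum groups, and one of his stated aims was a Baum--Connes conjecture in that setting. The problem of finding one has remained open, see \cite{Vo3}. We show that no conjecture based on proper actions can hold in this generality, even for amenable Kac algebras and trivial coefficients.

We first review the existing formulations. Given a class $\cP$ of \cst-algebras on which a quantum group $\G$ acts `properly', the method of \cite{MN1} produces an assembly map
\begin{equation}\label{eq.assembly}
\mu_\cP : K_*^\cP(\G) \to K_*(C^*_r(\G)) \; .
\end{equation}
For a group, the algebras induced from compact subgroups give the classical map. It is bijective for amenable groups by Higson and Kasparov \cite{HK}, and for connected groups by Chabert, Echterhoff and Nest \cite{CEN}. The counterexamples with coefficients in \cite{HLS}, and those without coefficients announced in \cite{OAI}, therefore concern non-amenable groups.

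For a discrete quantum group, torsion is described by actions of the dual on finite dimensional \cst-algebras. The corresponding assembly maps are due to Meyer \cite{Me}, Arano and Skalski \cite{AS}, and De Commer, Martos and Nest \cite{DMN}. Bijectivity is known for duals of compact connected groups \cite{MN2}, for free quantum groups \cite{Vo1,VeVo} and for the dual of $SU_q(3)$ \cite{VY}. Beyond the discrete case, Voigt \cite{Vo2} treated complex semisimple quantum groups, using induction from the maximal compact quantum subgroup.

These cases suggest that the difficulty lies in choosing $\cP$ large enough. We therefore impose only a minimal requirement. We call an action \emph{weakly proper} if every irreducible representation of its reduced crossed product is a subrepresentation of a regular one. All classes used in the papers above consist of weakly proper actions. Our main result is the following.

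\begin{theorem}\label{thm.main}
There is an amenable, co-amenable, unimodular Kac algebra $\G$ such that, for every class $\cP$ of weakly proper $\G$-algebras containing $C_0(\G)$,
\begin{itemize}
\item $K_1(C^*_r(\G))$ is free abelian of infinite rank,
\item $K_*^\cP(\G)$ contains an element of infinite order,
\item $\mu_\cP = 0$.
\end{itemize}
One can take for $\G$ a bicrossed product of $\R^3 \times \T$ and a simply connected two-step nilpotent Lie group.
\end{theorem}

Thus the Higson--Kasparov theorem, the Connes--Kasparov isomorphism and rational injectivity of assembly all fail for l.c.\ quantum groups. In the example, the $K$-theory is carried by a circle in a \emph{quotient} of $\G$, and no weakly proper action has this circle as a stabilizer.

Our second result concerns restriction. Vaes asked in \cite[Remark 6.5]{V2} whether the full and reduced crossed products for the translation action of a closed quantum subgroup always coincide. He expected a negative answer, but had no example. In Section \ref{sec.restriction} we give one for every non-amenable countable group. It follows that proper actions cannot be stable under restriction.

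After the preliminaries, we discuss weakly proper actions in Section \ref{sec.proper}, where we also show that they do compute the $K$-theory of the dual of any connected Lie group. In Section \ref{sec.pictures} we compare actions of a bicrossed product with actions of its ambient group. This is used in Section \ref{sec.dichotomy} to prove a dichotomy for the assembly map, of which Theorem \ref{thm.main} is a special case. An appendix contains a lemma on automorphisms of \cst-algebras.

\begin{notation}
The symbol $\ot$ denotes spatial tensor products and $\K$ the compact operators. An \emph{algebra of compact operators} is a $c_0$-direct sum of algebras $\K(H_i)$. Groups and quantum groups are second countable, and the \cst-algebras on which they act are separable.
\end{notation}

\section{Preliminaries}

\subsection{Equivariant $KK$-theory and assembly maps}

Let $\G$ be a l.c.\ quantum group \cite{KV}, assumed strongly regular as in \cite{V2}. A \emph{$\G$-algebra} is a \cst-algebra with a faithful continuous left coaction of $C_0(\G)$. We choose the comultiplication of $\Gh$ so that reduced crossed products $\G \ltimes_r P$ are $\Gh$-algebras.

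The category $KK^\G$ is triangulated, and $P \mapsto \G \ltimes_r P$ is an equivalence onto $KK^{\Gh}$, see \cite{BS1,NV}. It maps $C_0(\G)$ to $\C$, up to Morita equivalence, and it maps $\C$ to $C^*_r(\G) = C_0(\Gh)$.

Denote by $\langle \cP \rangle$ the localizing subcategory generated by a class $\cP$. The pairs $(P,f)$ with $P \in \langle \cP \rangle$ and $f \in KK^\G(P,\C)$ form a filtered category. Put
$$K_*^\cP(\G) = \varinjlim_{(P,f)} K_*(\G \ltimes_r P) \; .$$
The morphisms $\G \ltimes_r f$ define the map \eqref{eq.assembly}. A Dirac morphism in the sense of \cite{MN1} is a final object of this category. So we recover the usual assembly map whenever a Dirac morphism exists.

We shall use Kasparov's theorem \cite[Section 5]{Kas}. For a connected Lie group $G$ with maximal compact subgroup $K$, there is an idempotent $\gamma \in KK^G(\C,\C)$, acting as the identity on proper algebras, such that restriction is an isomorphism
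\begin{equation}\label{eq.kasparov}
\gamma \, KK^G(B,B') \cong KK^K(B,B') \; .
\end{equation}
If $G$ is amenable, then $\gamma = 1$.

\subsection{Bicrossed products}\label{sec.bicrossed}

We refer to \cite{BS2,VV,BSV} for the following facts. Let $L$ be a unimodular l.c.\ group with closed unimodular subgroups $X$ and $S$ such that multiplication $X \times S \to L$ is a homeomorphism. Let $q : L \to X$ be the first coordinate, and write
$$s x = p(s,x) \, (s \cdot x) \qquad\text{with}\quad p(s,x) \in X \; , \;\; s \cdot x \in S \; .$$
Then $s \cdot x$ is the right action of $X$ on $S = X \backslash L$, and $p$ is the left action of $S$ on $X = L/S$. Both preserve Haar measure.

Let $\ell$ and $\rho$ be the left and right regular representations of $L$. The \emph{bicrossed product} $\HH$ has von Neumann algebra
$$M = \bigl(L^\infty(X \backslash L) \cup \rho(X)\bigr)'' \cong L^\infty(S) \rtimes X$$
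and comultiplication
\begin{equation}\label{eq.comult}
\de(f)(s,t) = f(st) \; , \qquad \de(\rho_x) = [\, t \mapsto \rho_{p(t,x)} \,] \, (1 \ot \rho_x) \; .
\end{equation}
Here and below, the variable $t \in S$ belongs to the second leg.

This is a unimodular Kac algebra, and it is strongly regular. Its reduced and universal \cst-algebras are the reduced and full crossed products of $C_0(S)$ by $X$. Those of its dual are the crossed products of $C_0(X)$ by $S$. We write $A = C_0(\HH) = C_0(S) \rtimes_r X$.

A covariant pair $(v,\varpi)$ for the action of $S$ on $X$ defines a unitary corepresentation
\begin{equation}\label{eq.corep}
U = [\, t \mapsto v_t \,] \; (\varpi \ot \io)[\, y \mapsto \rho_y \,] \; , \qquad (\io \ot \de)(U) = U_{12} U_{13} \; ,
\end{equation}
where $y \in X$ belongs to the first leg. The regular covariant pair gives the regular corepresentation.

\section{Weakly proper actions}\label{sec.proper}

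Let $(C,\delta)$ be a $\Gh$-algebra and represent $C_0(\Gh)$ on $L^2(\G)$. We call a representation of $C$ \emph{regular} if it has the form $(\io \ot \pi)\delta$ for a representation $\pi$ of $C$. When $C = \G \ltimes_r P$, this is the tensor product of a covariant representation with the regular representation of $\G$.

\begin{definition}
A $\G$-algebra $P$ is \emph{weakly proper} if every irreducible representation of $\G \ltimes_r P$ is contained in a regular representation.
\end{definition}

\begin{proposition}
Weak properness passes to invariant \cst-subalgebras and to equivariantly Morita equivalent algebras. The following $\G$-algebras $P$ are weakly proper.
\begin{enumerate}
\item Proper algebras in the sense of Kasparov, when $\G$ is a group.
\item Algebras induced from a compact quantum subgroup.
\item Algebras for which $\G \ltimes_r P$ is equivariantly Morita equivalent to $C \ot D$, where $\Gh$ acts arbitrarily on an algebra of compact operators $C$ and trivially on $D$.
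\end{enumerate}
\end{proposition}

\begin{proof}
Reduced crossed products preserve inclusions, and pure states extend from subalgebras to pure states. This gives the statement on subalgebras. Compression by a full invariant projection is an equivalence of representation categories that preserves regular representations. Applying this to a linking algebra gives Morita invariance.

1) Let $c$ be a cut-off function on the proper space, so that $\int (g \cdot c)^2 \, dg = 1$. If $(\pi,u)$ is a covariant representation, then $\xi \mapsto (g \mapsto \pi(g \cdot c)\xi)$ is an isometric intertwiner into $(1 \ot \pi, \lambda \ot u)$.

2) Let $\G_1$ be a compact quantum subgroup, with embedding $\hat\pi : L^\infty(\Gh_1) \to L^\infty(\Gh)$. By Vaes' imprimitivity theorem \cite[Theorem 7.3]{V2}, $\G \ltimes_r \Ind B$ is equivariantly Morita equivalent to $\G_1 \ltimes_r B$. The coaction $\delta$ on the latter is the dual coaction followed by $\hat\pi$. Let $e \in L^\infty(\Gh_1)$ be the support of the co-unit. On the range of $\hat\pi(e) \ot 1$, the representation $(\io \ot \pi)\delta$ is a non-zero multiple of $\pi$.

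3) The algebra $C$ has a faithful regular representation, and a faithful representation of $C$ contains every irreducible one. Every irreducible representation of $C \ot D$ is a tensor product.
\end{proof}

The third class contains the free actions $C_0(\G) \ot D$ and the torsion objects of \cite{Me,AS,DMN}. It also contains infinite dimensional projective actions of $\Gh$. These let us extend the assembly isomorphism of \cite{MN2} to non-compact groups.

\begin{proposition}\label{prop.duals}
Let $\Gh = G$ be a connected Lie group and let $\cP$ consist of all weakly proper $\G$-algebras. Then $\C \in \langle \cP \rangle$, so that $\mu_\cP$ is bijective.
\end{proposition}

\begin{proof}
Choose a finite covering $G' \to G$, with kernel $Z$, such that a maximal compact subgroup $K' \subset G'$ has torsion-free fundamental group. By \cite{MN2}, $C(K') \in \langle \C \rangle$ in $KK^{K'}$. The restriction of $C_0(G')$ to $K'$ is a suspension of $C(K')$. By \eqref{eq.kasparov}, $C_0(G')$ therefore belongs to the localizing subcategory generated by the image of $\gamma$. Hence $C_0(G') \in \langle \C \rangle$ in $KK^{G'}$.

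The triangulated functor $B \mapsto (B \ot \K(L^2(G')))^Z$ from $KK^{G'}$ to $KK^G$ preserves direct sums. It maps $\C$ to an algebra of compact operators and $C_0(G')$ to $C_0(G) \ot \K$. The result follows by duality.
\end{proof}

\section{Two pictures of actions of a bicrossed product}\label{sec.pictures}

We keep the notation of Section \ref{sec.bicrossed}. \emph{In this section, $X$ is abelian.}

The identity of $S$ is fixed by $X$. So every $\xi \in \widehat{X}$ defines a character $\varepsilon_\xi$ of $A$, by $\varepsilon_\xi(f \rho_x) = f(1)\xi(x)$. These characters form a copy of $\widehat{X}$ under convolution. Every $\HH$-algebra $(C,\delta)$ thus carries an action
$$\theta_\xi = (\varepsilon_\xi \ot \io)\delta$$
of $\widehat{X}$, and we obtain a restriction functor $KK^\HH \to KK^{\widehat{X}}$. Denote by $\theta^A$ this action on $(A,\de)$. Then
\begin{equation}\label{eq.theta}
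\delta \, \theta_\xi = (\theta^A_\xi \ot \io)\delta \; , \qquad \theta^A_\xi(f \rho_x) = f \; \xi(p(\,\cdot\,,x)) \, \rho_x \; .
\end{equation}

The next two propositions pass from $L$ to $\HH$ and back. For finite groups they express a well known Morita equivalence of tensor categories, cf.\ \cite{Os}.

\begin{proposition}\label{prop.functor}
There is a functor $F : KK^L \to KK^\HH$, commuting with suspension, such that $F(B) = B \rtimes X$ and $\theta$ is the dual action. Moreover,
$$F(C_0(X \backslash L)) \cong (A,\de) \qquad\text{and}\qquad F(C_0(L/S)) \cong \C \; .$$
\end{proposition}

\begin{proof}
We construct right coactions. Passing to opposite algebras and using the unitary antipode turns them into left coactions with the same properties.

Let $\alpha$ be an action of $L$ on $B$ and let $u_x$ be the canonical multipliers of $B \rtimes X$. Put
$$\delta(b) = [\, t \mapsto \alpha_t(b) \,] \; , \qquad \delta(u_x) = [\, t \mapsto u_{p(t,x)} \,] \, (1 \ot \rho_x) \; .$$
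This pair is covariant because $tx = p(t,x)(t \cdot x)$. The coaction identity follows from $p(st,x) = p(s,p(t,x))$. Further, $(\io \ot \varepsilon_\xi)\delta$ is the dual action. In particular, $\delta$ is faithful.

To check continuity, note that $\delta(B)(1 \ot C_0(S))$ is total in $B \ot C_0(S)$. Also $\delta(C^*(X))(1 \ot A)$ is total in $C^*(X) \ot A$. Indeed, on compactly supported functions the product is given by the change of variables $(x,t,x') \mapsto (p(t,x),t,xx')$, which is a homeomorphism of $X \times S \times X$.

The construction preserves homotopies, split exact sequences and full invariant corners. By the universal property of $KK^L$ \cite{Th}, it defines $F$. For $B = C_0(X \backslash L)$ we recover \eqref{eq.comult}.

For $B = C_0(L/S)$ we have $B \rtimes X = \K(L^2(X))$. Let $v$ be the quasi-regular representation of $L$ on $L^2(X)$, so that $u_x = v_x$, and define $U$ by \eqref{eq.corep}. Conjugation by $[\,y \mapsto \rho_y\,]$ fixes $b \ot 1$ and maps $u_x \ot 1$ to $u_x \ot \rho_x$. Since $v_t u_x v_{t \cdot x}^* = u_{p(t,x)}$, we get $\delta = \Ad U(\,\cdot \ot 1)$. So $F(B)$ is equivariantly Morita equivalent to $\C$.
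\end{proof}

\begin{proposition}\label{prop.extension}
Let $j$ be a regular representation of an $\HH$-algebra $C$ and put $N = j(C)''$. Then $\theta$ extends to a continuous action on $N$. The dual action of $X$ on $N \rtimes_\theta \widehat{X}$ extends to a continuous action of $L$.
\end{proposition}

\begin{proof}
We use Landstad's theorem \cite{Lan}. Suppose that $X$ acts by $\beta$ on a von Neumann algebra $Q$, and that $Q$ contains a continuous unitary representation of $\widehat{X}$ with $\beta_x(u_\xi) = \xi(x) u_\xi$. Then $Q = Q^\beta \rtimes \widehat{X}$, and $\beta$ is the dual action.

Put $u_\xi = \overline{\xi \circ q} \in L^\infty(L/S)$. By \eqref{eq.theta}, $\Ad u_\xi$ extends $\theta^A_\xi$ to $M$. Consider
$$\cB = \bigl(M \cup \{u_\xi\}\bigr)'' = \bigl(L^\infty(L) \cup \rho(X)\bigr)'' \; ,$$
on which $L$ acts by $\beta_g = \Ad \ell_g$. The subgroup $X$ fixes $M$, and $\beta_x(u_\xi) = \xi(x)u_\xi$. Hence $\cB = M \rtimes \widehat{X}$ and $\cB^X = M$.

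By \eqref{eq.theta}, $\de$ extends to a normal homomorphism $\Gamma : \cB \to \cB \ot M$ with $\Gamma(u_\xi) = u_\xi \ot 1$. We have $\Gamma(\phi)(g,t) = \phi(gt)$ for all $\phi \in L^\infty(L)$, because this holds on $L^\infty(X \backslash L)$ and on $L^\infty(L/S)$. We also have $\Gamma(\rho_x) \in \rho(X)'' \ot M$. Therefore
\begin{equation}\label{eq.commute}
\Gamma \beta_g = (\beta_g \ot \io)\Gamma \quad\text{for all}\;\; g \in L \; .
\end{equation}

Write $j = (\io \ot \pi)\delta$, so that $N \subset M \ot \B(H_\pi)$. The map $\de \ot \io$ restricts to a coaction $\alpha : N \to M \ot N$. The automorphisms $\Ad(u_\xi \ot 1)$ restrict to the required extension of $\theta$. Define
$$Q = \{ m \in \cB \ot N \mid (\Gamma \ot \io)(m) = (\io \ot \alpha)(m) \} \; .$$
By \eqref{eq.commute}, $L$ acts on $Q$. The algebra $Q$ contains the unitaries $u_\xi \ot 1$, and
$$Q^X = \{ m \in M \ot N \mid (\de \ot \io)(m) = (\io \ot \alpha)(m) \} = \alpha(N)$$
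by \cite[Theorem 2.7]{V1}. Since $\Ad(u_\xi \ot 1) \, \alpha = \alpha \, \theta_\xi$, Landstad's theorem identifies $Q$ with $N \rtimes_\theta \widehat{X}$.
\end{proof}

\section{A dichotomy for the assembly map}\label{sec.dichotomy}

Let $R$ be a simply connected nilpotent Lie group with an action of $\T$ by automorphisms. Fix a decomposition $\fr = \fv \oplus \fs$ of its Lie algebra into subalgebras. \emph{We assume that $\fv$ is abelian and pointwise fixed by $\T$.} The subalgebra $\fs$ need not be invariant.

If two subalgebras span $\fr$, the product of the corresponding connected subgroups is all of $R$. Indeed, this product is open, and it is closed because it is an orbit of a unipotent group. So
$$L = R \rtimes \T \; , \qquad X = V \times \T \;\;\text{with}\;\; V = \exp \fv \; , \qquad S = \exp \fs$$
satisfy the assumptions of Section \ref{sec.pictures}. Let $\HH$ be their bicrossed product and define $\G$ by $\Gh = \HH$. Then $C^*_r(\G) = A$. Since $X$ and $S$ are amenable, $\G$ is amenable and co-amenable. Consider the following condition.

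\begin{itemize}
\item[$(*)$] There are a $\T$-invariant subalgebra $\fh \subset \fr$ with $\fv + \fh = \fr$ and a real $2$-cocycle $\omega$ on $\fh$ whose restriction to $\fv \cap \fh$ is non-degenerate.
\end{itemize}
The case $\fv \cap \fh = 0$ is allowed.

\begin{theorem}\label{thm.dichotomy}
The group $K_*(C^*_r(\G))$ is free abelian of infinite rank and is concentrated in degree $\dim R$ modulo $2$.
\begin{enumerate}
\item If $(*)$ holds and $\cP$ consists of all weakly proper $\G$-algebras, then $\mu_\cP$ is bijective.
\item If $(*)$ fails, then $\mu_\cP = 0$ for every class $\cP$ of weakly proper $\G$-algebras. If moreover $C_0(\G) \in \cP$, then $K_*^\cP(\G)$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

Write $\widehat{X} = \widehat{V} \times \Z$ and let $z$ be the generator of $\Z$. Through $\theta_z$, the $K$-theory of an $\HH$-algebra is a module over $\Z[z,z^{-1}]$. Morphisms in $KK^\HH$ induce module maps. We shall compare the module of $A$ with the modules coming from weakly proper actions.

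\begin{lemma}\label{lem.free}
In $KK^\T$, the algebra $C_0(X \backslash L)$ is isomorphic to $C_0(\R^{\dim S})$ with the trivial action. The module $K_*(A)$ is free of rank one and lies in degree $\dim R$.
\end{lemma}

\begin{proof}
The map $R \to V \backslash R = X \backslash L$ is a $\T$-equivariant principal $V$-bundle. Averaging a section gives $R \cong V \times (X \backslash L)$ as $\T$-spaces. On the other hand $R \cong \fr$, which is the sum of a trivial and a complex representation. The first statement now follows from Bott periodicity.

The elements $p(s,x)$ and $x$ have the same image in $L/R = \T$. By \eqref{eq.theta}, $\theta^A_z$ is therefore the dual automorphism for $\T$ on $A = (C_0(X \backslash L) \rtimes \T) \rtimes V$. Connes' Thom isomorphism and the Green--Julg theorem identify $K_*(A)$ with the representation ring of $\T$, in degree $\dim S + \dim V$.
\end{proof}

The main step is the following rigidity result.

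\begin{proposition}\label{prop.rigidity}
Let $\pi$ be an irreducible representation of an $\HH$-algebra $C$ that is contained in a regular representation. If $\pi \theta_z^n$ is inequivalent to $\pi$ for all $n \neq 0$, then $(*)$ holds.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is contained in a regular representation $j$ on a separable Hilbert space. Put $N = j(C)''$ and $Q = N \rtimes \widehat{X}$, with canonical unitaries $u_\xi$. Let $\beta$ be the action of $L$ on $Q$ from Proposition \ref{prop.extension}.

We first describe a central summand of $Q$. The support of $\pi$ is a minimal central projection $e_0 \in N$ with $N e_0 = \B(H_\pi)$. It is fixed by the connected group $\widehat{V}$, and its translates under $\Z$ are mutually orthogonal. Their sum $e$ is central in $Q$. Using the matrix units $u_z^m e_0 u_z^{-n}$, we get
$$Qe = \B(\ell^2(\Z)) \ot \bigl(\B(H_\pi) \rtimes \widehat{V}\bigr) \; .$$
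The circle acts on the first factor only. So it acts trivially on the center of $Qe$.

For $\xi \in \widehat{V}$, choose a unitary $r_\xi$ implementing $\theta_\xi$ on $\B(H_\pi)$ and put $c_\xi = 1 \ot r_\xi^* u_\xi$. These unitaries commute with $\B(\ell^2(\Z) \ot H_\pi)$ and generate a twisted group von Neumann algebra of $\widehat{V}$. They satisfy
$$c_\xi c_\eta = e^{i\sigma(\xi,\eta)} c_\eta c_\xi \; , \qquad \beta_v(c_\xi) = e^{i\langle v,\xi \rangle} c_\xi \quad (v \in V) \; ,$$
where $\sigma$ is an antisymmetric bilinear form. Let $W \subset V$ be the annihilator of $\ker \sigma$. By the Stone--von Neumann theorem, $Qe$ is of type I. Its center is $L^\infty(V/W)$, with the translation action of $V$.

Every $w \in W$ satisfies $\langle w, \cdot \, \rangle = \sigma(\xi, \cdot \,)$ for some $\xi$, and then $\beta_w = \Ad c_\xi$ on $Qe$. For $w' \in W$ define
$$\kappa(w,w') = \beta_{w'}(a) \, a^* \; ,$$
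where $a \in Qe$ is any unitary implementing $\beta_w$. The choice of $a$ does not matter, since $W$ fixes the center. Taking $a = c_\xi$ gives $\kappa(w,w') = e^{i\langle w',\xi \rangle}$. If $w \neq 0$, then $\xi \notin \ker \sigma$. So $\kappa$ is a non-degenerate bicharacter of $W$.

We next use the action of the whole group $L$. By \cite{Mac}, the center of $Q$ is $L^\infty(Y,\nu)$ for a standard Borel $L$-space $Y$ with a quasi-invariant measure. Up to a null set, $e$ is a single orbit $Xy$, with stabilizer $W \times \T$. The restriction of $\nu$ to $Ly$ is non-zero and quasi-invariant, so it belongs to the smooth measure class. Since $Xy$ is not a null set, it is open in $Ly$.

The stabilizer $L_y$ contains $\T$. Hence $L_y = H \rtimes \T$, where $H = L_y \cap R$. The Lie algebra $\fh$ of $H$ is $\T$-invariant. We have $\fv + \fh = \fr$ because $Xy$ is open, and $\fv \cap \fh$ is the Lie algebra of $W$. It follows that $VH = R$. So $Xy = Ly$, and $e$ is $L$-invariant.

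The center of $Qe$ is thus $L^\infty(L/L_y)$. By Takesaki's imprimitivity theorem \cite[Section 10]{Tak}, the action on $Qe$ is induced from an action of $L_y$ on a type I factor. The latter comes from a projective representation. Its restriction to $H$ defines a central extension of $H$ by a circle, and hence a $2$-cocycle $\omega$ on $\fh$.

Finally, trivialize the induced algebra along a complement of $W$ in $V$. Since $V$ is abelian, $W$ acts in every fiber through the same projective representation. Its commutator bicharacter is therefore $\kappa$. So $\omega$ is non-degenerate on $\fv \cap \fh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.dichotomy}]
The first assertion is contained in Lemma \ref{lem.free}.

Suppose that $(*)$ holds. Averaging $\omega$ over $\T$ does not change it on $\fv \cap \fh$, so we may assume that $\omega$ is invariant. Put $H = \exp \fh$ and $W = V \cap H$. The cocycle integrates to a central extension of $H$ by a circle. The group $\T$ acts on this extension and fixes the preimage of $W$. We obtain a projective representation of $H \rtimes \T$, and hence an action on $\K$. Put
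$$B = \Ind_{H \rtimes \T}^L \K \; .$$
As an $X$-algebra, $B$ is induced from $W \times \T$. So $F(B) = B \rtimes X$ is Morita equivalent to the tensor product of $C^*(\T)$ and the \cst-algebra of $W$ twisted by a non-degenerate cocycle. Hence $F(B)$ is an algebra of compact operators.

As a $\T$-algebra, $B$ is Morita equivalent to $C_0(V/W)$ with the trivial action. By Lemma \ref{lem.free} and \eqref{eq.kasparov}, a suspension of $B$ is isomorphic to $C_0(X \backslash L)$ in $KK^L$. Applying $F$, we see that $A$ is isomorphic in $KK^\HH$ to a suspension of $F(B)$. By duality $\C \in \langle \cP \rangle$, which proves 1).

Suppose now that $(*)$ fails. Let $P$ be weakly proper and put $C = \G \ltimes_r P$. By Proposition \ref{prop.rigidity}, every irreducible representation of $C$ is periodic under $\theta_z$. By Lemma \ref{lem.periodic}, $K_*(C)$ is a torsion module over $\Z[z,z^{-1}]$.

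The $\HH$-algebras whose $K$-theory is a torsion module form a localizing subcategory. So $K_*(\G \ltimes_r P)$ is a torsion module for all $P \in \langle \cP \rangle$. Since $K_*(A)$ is free,
\begin{equation}\label{eq.zero}
f_* = 0 \quad\text{for all}\;\; P \in \langle \cP \rangle \;\;\text{and}\;\; f \in KK^\HH(\G \ltimes_r P, A) \; .
\end{equation}
This means that $\mu_\cP = 0$.

It remains to find an element of infinite order. As a $\T$-space, $L/S = V \times \T$. The Dirac operator of the circle, Lemma \ref{lem.free} and \eqref{eq.kasparov} yield a class
$$d_0 \in KK^L_*\bigl(C_0(L/S), C_0(X \backslash L)\bigr)$$
that induces a non-zero map into $K_*(C_0(X \backslash L)) \cong \Z$. By Proposition \ref{prop.functor}, $d = F(d_0)$ is a morphism from a suspension $D$ of $\C$ to $A$. Takai duality and Connes' Thom isomorphism identify $K_*(F(B) \rtimes \Z)$ naturally with $K_{*+\dim V}(B)$, for every $L$-algebra $B$. So no non-zero multiple of $d$ induces the zero map on $K_*(D \rtimes \Z)$.

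Since $C_0(\G) \in \cP$, the morphism $d$ and a generator of $K_*(D)$ define an element of $K_*^\cP(\G)$. Suppose that it is killed by an integer $m \geq 1$. Then $d = fg$, where $g : D \to C$ and $f : C \to A$, the algebra $C$ is the crossed product of an object of $\langle \cP \rangle$, and $m g_* = 0$. Consider the natural Pimsner--Voiculescu sequence
$$0 \to K_*(C)/(1-z)K_*(C) \to K_*(C \rtimes \Z) \to K_{*-1}(C)^z \to 0 \; .$$
As $mg_* = 0$, the morphism $mg$ maps $K_*(D \rtimes \Z)$ into the subgroup on the left. By \eqref{eq.zero}, $f$ kills this subgroup. So $md$ induces zero on $K_*(D \rtimes \Z)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $E_k$ be the space of real trigonometric polynomials of degree at most $k$. Put
$$\fr = E_1^2 \oplus E_1^2 \oplus E_2 \; , \qquad [(a,b,c),(a',b',c')] = (0,0,\, b \cdot a' - b' \cdot a) \; .$$
This is a $17$-dimensional algebra of loops in the $5$-dimensional Heisenberg algebra, and $\T$ acts by rotating loops. Let
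$$\fv = \{ (a,0,c) \mid a \text{ and } c \text{ are constant} \} \; , \qquad \fs = \{ (a,b,c) \mid a(0) = 0 \, , \; c(0) = 0 \} \; .$$
These are complementary subalgebras, and $\fv \cong \R^3$ is abelian and fixed by $\T$. By Theorem \ref{thm.dichotomy}, it suffices to show that $(*)$ fails.

Let $\fh$ be an invariant subalgebra with $\fv + \fh = \fr$, and let $\omega$ be a $2$-cocycle on $\fh$. The circle acts trivially on $\fr/\fh$, so $\fh$ contains all loops of mean zero. For a unit vector $u \in \R^2$, it thus contains
$$a_1 = (u \cos, 0, 0) \, , \quad a_2 = (u \sin, 0, 0) \, , \quad b_1 = (0, u \cos, 0) \, , \quad b_2 = (0, u \sin, 0) \, .$$
Hence $\zeta = (0,0,1) = [b_1,a_1] + [b_2,a_2]$ belongs to $\fv \cap \fh$.

Given $w = (a,0,c) \in \fv \cap \fh$, choose $u$ orthogonal to $a$. Then $w$ commutes with $a_i$ and $b_i$, and the cocycle identity gives $\omega([b_i,a_i],w) = 0$. So $\omega(\zeta,w) = 0$ for all $w \in \fv \cap \fh$, and $\omega$ is degenerate there.
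\end{proof}

\begin{remark}
If we use the $3$-dimensional Heisenberg algebra instead, then $(*)$ holds, with $\fh = \fr$ and $\omega = \int_\T (ac' - a'c)$. Assembly is then bijective, although $\fv$ still has no invariant complementary subalgebra. So the cocycle in $(*)$ cannot be omitted.
\end{remark}

\section{Restriction to closed quantum subgroups}\label{sec.restriction}

We now answer the question of \cite[Remark 6.5]{V2}. Closed quantum subgroups are understood in the sense of \cite{V2}.

\begin{theorem}\label{thm.restriction}
Every countable group $\Lambda$ is a closed quantum subgroup of a unimodular Kac algebra $\HH$ with the following property. For the right translation action of $\Lambda$, the algebra $C_0(\HH)$ has an invariant direct summand $\K(\ell^2(\Lambda))$, on which $\Lambda$ acts by conjugation with its regular representation.

In particular, $C_0(\HH) \rtimes_f \Lambda \to C_0(\HH) \rtimes_r \Lambda$ is injective if and only if $\Lambda$ is amenable.
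\end{theorem}

\begin{proof}
Let $L = (\Lambda \times \Lambda) \rtimes \{1,\tau\}$, where $\tau$ is the flip. Put $X = \Lambda \times \{1\}$ and $S = S_0 \times \{1,\tau\}$, where $S_0 \cong \Lambda$ is the diagonal. Let $\HH$ be the bicrossed product.

The group $S_0$ normalizes $X$. So $t \cdot x = t$ and $p(t,x) = txt^{-1}$ for $t \in S_0$. The map $f \rho_x \mapsto f|_{S_0}$ is therefore a homomorphism from the universal algebra $c_0(S) \rtimes_f X$ onto $c_0(S_0)$, and it intertwines the comultiplications. Evaluating the second leg of the regular corepresentation \eqref{eq.corep} at $t \in S_0$ gives $v_t$. The restriction of $v$ to $S_0$ is a multiple of the regular representation. Hence the dual morphism extends to a faithful normal homomorphism, and $S_0$ is a closed quantum subgroup.

By \eqref{eq.comult}, right translation by $t \in S_0$ is given by
$$f \mapsto f(\,\cdot\, t) \; , \qquad \rho_x \mapsto \rho_{txt^{-1}} \; .$$
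Consider the orbit $O$ of the coset $X\tau$ under $\Lambda \times \Lambda$. The group $X$ acts simply transitively on $O$, while $\{1\} \times \Lambda$ acts trivially. So $c_0(O) \rtimes_r X \cong \K(\ell^2(\Lambda))$ is an invariant direct summand of $C_0(\HH)$. Since $\{1\} \times \Lambda$ also commutes with $X$, the element $t = (\lambda,\lambda)$ acts on this summand as $\Ad \rho_{(\lambda,1)}$.

The full and reduced crossed products of the summand are $\K \ot C^*(\Lambda)$ and $\K \ot C^*_r(\Lambda)$. This gives the last statement.
\end{proof}

\begin{corollary}
There is no family of localizing subcategories $\cP(\G) \subset KK^\G$, indexed by the Kac algebras, that contains $C_0(\G)$, is stable under restriction to closed quantum subgroups, and agrees with that of \cite{MN1} for countable groups.
\end{corollary}

\begin{proof}
The unitary antipode gives Theorem \ref{thm.restriction} for left translations as well. The first two properties then imply that $\C \in \cP(\Lambda)$ for every countable group $\Lambda$. By the third, $C^*(\Lambda) \to C^*_r(\Lambda)$ is an isomorphism in $K$-theory. This is false for infinite groups with property (T).
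\end{proof}

\section{Final remarks}

The quantum group of Theorem \ref{thm.main} is an extension of the abelian group $X$ by the dual of the Lie group $S$. Assembly is bijective for both, the second case being Proposition \ref{prop.duals}. So the conjecture is not stable under extensions of quantum groups.

The $K$-theory of $C^*_r(\G) = C_0(X \backslash L) \rtimes X$ can still be computed from the classical conjecture for $X$ with coefficients. Theorem \ref{thm.main} does not exclude a general formula of this kind. It shows that such a formula has to use actions that are not even weakly proper. Our method relies on connected groups and gives no counterexample among discrete quantum groups.

Pairs consisting of a subgroup and a $2$-cocycle also occur in Ostrik's classification of module categories for finite groups \cite{Os}. Their infinitesimal versions are Lagrangian subalgebras of a double, as in Drinfeld's classification of Poisson homogeneous spaces \cite{Dr}. Proposition \ref{prop.rigidity} extracts such a pair from one square integrable representation.

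\section{Appendix: pointwise periodic automorphisms}

We use the following theorem of Olesen and Pedersen \cite[Theorem 6.6]{OP}, which builds on work of Elliott and Kishimoto. For an automorphism $\alpha$ of a separable \cst-algebra, one of the following holds.
\begin{itemize}
\item[(a)] On some non-zero invariant ideal $I$, we have $\alpha = \Ad u \circ \exp \partial$, for a unitary multiplier $u$ and a bounded $^*$-derivation $\partial$ of $I$.
\item[(b)] Every non-zero hereditary subalgebra contains positive elements $x$ of norm one with $\|x \alpha(x)\|$ arbitrarily small.
\end{itemize}
Condition (a) is unchanged when $\alpha$ is composed with an inner automorphism.

\begin{lemma}\label{lem.periodic}
Let $\theta$ be an automorphism of a separable \cst-algebra $C$. Suppose that every irreducible representation $\pi$ is equivalent to $\pi\theta^n$ for some $n \geq 1$. Then $K_*(C)$ is a torsion module over $\Z[z,z^{-1}]$, where $z = \theta_*$.
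\end{lemma}

\begin{proof}
We first show that, if $C \neq 0$, some power $\theta^n$ with $n \geq 1$ satisfies (a). Otherwise, (b) holds for every $\alpha = \Ad u \circ \theta^n$, with $n \geq 1$ and $u$ a unitary in the unitization. Let $O_\alpha$ be the set of pure states $\varphi$ with $\|\varphi - \varphi\alpha\| > 1/2$. It is weak$^*$ open.

It is also dense. By excision \cite{AAP}, a non-empty open set of pure states contains all pure states that have norm one on a suitable non-zero hereditary subalgebra. Choose $x$ in this subalgebra as in (b), with $\|x\alpha(x)\| < 1/2$, and a pure state with $\varphi(x) = 1$. Then $\varphi(\alpha(x)) = \varphi(x\alpha(x)) < 1/2$, so $\varphi \in O_\alpha$.

The pure states form a Polish space. So some $\varphi$ lies in $O_\alpha$ for all $n$ and all $u$ in a countable dense set. Then $\varphi \neq \varphi \circ \Ad u \circ \theta^n$ for all $n \geq 1$ and all unitaries $u$. By Kadison's transitivity theorem, the GNS representation of $\varphi$ is not periodic, contrary to the hypothesis.

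Take $n$ and $I$ as in (a) for $\theta^n$. Then $\theta^n$ preserves every ideal of $I$ and acts trivially on the $K$-theory of every quotient of $I$. The same holds for each $\theta^k(I)$. The $\theta$-invariant ideal
$$I' = I + \theta(I) + \dots + \theta^{n-1}(I)$$
has a filtration of length $n$ by such quotients. So $(z^n-1)^n$ annihilates $K_*(I')$.

By continuity of $K$-theory and Zorn's lemma, there is a maximal $\theta$-invariant ideal $J \subset C$ such that $K_*(J)$ is a torsion module. If $J \neq C$, the above applies to $C/J$. The six term exact sequence then produces a larger such ideal. Hence $J = C$.
\end{proof}

\end{document}
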